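\documentclass[nofootinbib,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{All F-term alignments of a $\Delta(27)$ triplet and neutrino mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Family symmetry models predict leptonic mixing when the directions of the familon vacuum expectation values do not depend on the couplings. Such directions are usually found case by case.

In this paper they are characterised for supersymmetric F-term alignment with any finite group. For given non-singlet familons there are only finitely many, whatever the singlet familons, alignment fields, Abelian auxiliary symmetry and order of the operators.
For one triplet of $\Delta(27)$ there are exactly 93, all obtainable from renormalisable terms. They are the 12 known eigenvector directions, 9 of the type $(0,1,-1)$, and 72 new alignments of the types $(0,1,-e^{2\pi \mathrm{i}/9})$ and $(\sin 20^\circ,\sin 40^\circ,-\sin 80^\circ)$.
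Two of the new alignments give a framework that needs no assumption on messengers, is exact to all orders in the superpotential, and has $\sin^2\theta_{12}=0.309$, within $1\sigma$ of the current global fit.
\end{abstract}

\maketitle

\section{Introduction}

The first column of the leptonic mixing matrix $U$ is close to its tri-bi-maximal value
\begin{equation}
(|U_{e1}|^2,|U_{\mu1}|^2,|U_{\tau1}|^2)=\left(\tfrac23,\tfrac16,\tfrac16\right).
\label{TM1}
\end{equation}
The scheme that keeps this column, TM1, gives $\sin^2\theta_{12}=0.318$. JUNO now measures $0.3036\pm0.0064$ \cite{JUNO} and the global fit gives $0.3039^{+0.0054}_{-0.0055}$ \cite{NuFIT}, about $2.6\sigma$ lower. In many family symmetry models the column is inherited from the directions of familon vacuum expectation values (VEVs). It is therefore useful to know which directions a given group can provide.

The group $\Delta(27)$ was used for geometrical CP violation in \cite{BGG} and for neutrino mixing in \cite{VKR06,Ma}. F-term alignment in supersymmetric (SUSY) models \cite{AF,VKR05} was developed for this group by de Medeiros Varzielas \cite{IdMV}. That work aligns a single triplet along the directions of type $(1,0,0)$, $(1,1,1)$ and $(\omega,1,1)$, with $\omega=e^{2\pi \mathrm{i}/3}$. It reaches $(0,1,-1)$ through orthogonality with further triplets, and builds TM1 frameworks under assumptions on the messengers.

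The 12 single-triplet directions of \cite{IdMV} are the eigenvectors of the non-central group elements, and they also arise as minima of the scalar potential (see e.g.\ \cite{BVZ}). Later work obtained other directions by adding triplets, through chains of orthogonality conditions in $\Delta(27)$ \cite{BAVK} or through effective alignments in $S_4$ \cite{VNZ}. Corrections to given alignments were studied in \cite{Hagedorn,Residual}, and invariant theory was applied to symmetry breaking potentials in \cite{MZ}. None of these works determines the full set of directions that F-terms can align.

The goal of this paper is to determine that set. A necessary and sufficient criterion is proved for any finite group and any number of familons. It is then solved for one triplet of $\Delta(27)$, where the list grows from 12 to 93 directions and cannot grow further.

The geometry that appears is classical: the Hesse pencil and its Halphen cubics, reviewed in \cite{AD}. The 81 additional vectors are known in quantum information, where Dang, Blanchfield, Bengtsson and Appleby \cite{DBBA}, following Hughston, singled them out among symmetric measurements by their extra linear dependencies. Vectors with ninth roots of unity also occur as eigenvectors in larger groups of the series $\Delta(6n^2)$ \cite{KNS}. What is new here is the criterion, the alignment of these vectors with $\Delta(27)$ and one triplet, and the proof that no others can be aligned.

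Section \ref{sec:general} states the criterion and Section \ref{sec:VEVs} gives the 93 directions with their superpotentials. Section \ref{sec:masses} couples them to the leptons and Section \ref{AS} completes the framework with an auxiliary symmetry. Section \ref{sec:Conclusion} concludes. The group conventions are in Appendix \ref{D27} and the proofs in Appendix \ref{align}.

\section{$\Delta(27)$ alignments and lepton mixing}

\subsection{Characterising the alignments \label{sec:general}}

Let $G$ be a finite family symmetry and fix the non-singlet familons $\theta=(\theta^1,\dots,\theta^n)$. A \emph{configuration} $[\theta]$ is the list of their directions, a point in a product of projective spaces.

The rest of the alignment sector is arbitrary. It has singlet familons $\sigma$ in any one-dimensional representations, and alignment fields $X$ in any irreducible representations. As usual, $X$ has $R$-charge 2 and vanishing VEV while the familons have $R$-charge 0. The alignment superpotential $S_V$ is then linear in $X$, and the vacuum conditions are $\partial S_V/\partial X=0$.

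$S_V$ is a polynomial of any order, with one requirement: \emph{if a product of multiplets appears, all its $G$-invariant contractions appear with independent coefficients.} This holds for any Abelian auxiliary symmetry, since such a symmetry allows or forbids a product as a whole. It excludes tuned couplings and contractions selected by special messengers.

$S_V$ is said to \emph{align} a configuration $p$ if, for a Zariski dense set of couplings, the vacuum conditions have a solution with $[\theta]=p$ such that all nearby solutions also have $[\theta]=p$. Any open set of complex couplings is Zariski dense, and so is any open set of real couplings. The definition allows other vacua and undetermined magnitudes, so it is a minimal demand on an alignment mechanism.

Each term of $S_V$ has the form $m(\sigma)\,X\cdot f(\theta)$, with $m$ a monomial. If $m$ transforms with character $\chi$ and $W$ is the representation dual to that of $X$, then $f$ takes values in $W$ and
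\begin{equation}
f(g\theta)=\chi(g)^{-1}\,W(g)f(\theta)\,,\qquad g\in G .
\label{cov}
\end{equation}
Such an $f$ is a covariant of \emph{type} $\tau=(k,\chi)$, where $k$ lists its degrees in the $\theta^a$. Let $V_{W,\tau}(\theta)\subset W$ be the space of values at $\theta$ of all covariants of type $\tau$. For a finite set of types $I$ define
\begin{equation}
r_{W,I}([\theta])=\dim \sum_{\tau\in I}V_{W,\tau}(\theta).
\label{rank}
\end{equation}
Two configurations are in the same \emph{stratum} if all these ranks agree.

\begin{theorem}\label{T1}
A configuration can be aligned by some alignment sector if and only if it is an isolated point of its stratum. For given $G$ and $\theta$ there are finitely many such configurations. Each of them is aligned by a superpotential that is the most general one allowed, to all orders, by a symmetry $G\times U(1)\times U(1)_R$.
\end{theorem}

The proof is in Appendix \ref{B1}. The theorem replaces a search over infinitely many models by a question about $G$ and $\theta$ alone.

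\subsection{Aligning one triplet \label{sec:VEVs}}

From here on $G=\Delta(27)$. Write $\eta=e^{2\pi \mathrm{i}/9}$, $s_1=\sin20^\circ$, $s_2=\sin40^\circ$ and $s_4=\sin80^\circ=s_1+s_2$.

\begin{theorem}\label{T2}
If the only non-singlet familon is one triplet (or one anti-triplet), exactly 93 directions can be aligned. They are obtained from
\begin{equation}
(1,0,0)\,,\quad (1,1,1)\,,\quad (0,1,-1)\,,\quad (0,1,-\eta)\,,\quad (s_1,s_2,-s_4)
\label{list}
\end{equation}
by permuting the entries and multiplying them by powers of $\omega$, which gives 3, 9, 9, 18 and 54 directions respectively. Each is aligned by a renormalisable superpotential with at most two alignment fields and six singlet familons.
\end{theorem}

The superpotentials are constructed here. The proof that the list is complete is in Appendix \ref{B2}.

Couple the triplet $\theta=(x,y,z)$ to an anti-triplet alignment field $\bar\varphi$ and to a set of singlets $\sigma_{ij}\sim1_{ij}$ that share one auxiliary charge:
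\begin{equation}
\sum_{ij} a_{ij}\,[\theta\bar\varphi]_{(-i)(-j)}\,\sigma_{ij}
\qquad\Longrightarrow\qquad
\sum_{ij} a_{ij}\,\sigma_{ij}\,D_{ij}\theta=0 .
\label{block}
\end{equation}
Here $D_{ij}=d^ic^{-j}$, with $c$ and $d$ the cyclic and diagonal generators. The F-terms have a solution with the singlets not all zero exactly when the vectors $D_{ij}\theta$ are linearly dependent. The non-zero couplings $a_{ij}$ only rescale the singlet VEVs.

With two singlets, $\theta$ must be an eigenvector of a non-central group element. This is the mechanism of \cite{IdMV}, and it gives the 12 directions of the first two classes in eq.(\ref{list}). They will be called \emph{vertices}.

With three singlets the condition is the vanishing of a determinant, so $\theta$ lies on a cubic curve that does not depend on the couplings. For $j=0,1,2$ define
\begin{align}
E_j&=x^3+\omega^jy^3+\omega^{2j}z^3\,, & T_\infty&=xyz\,, \nonumber\\
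P_j&=x^2y+\omega^jy^2z+\omega^{2j}z^2x\,, & T_j&=E_0-3\omega^j xyz\,, \label{cubics}\\
Q_j&=xy^2+\omega^jyz^2+\omega^{2j}zx^2\,. \nonumber
\end{align}
Each of the four $T$ is a product of three linear forms, a \emph{triangle}. The eight cubics $E_1,E_2,P_j,Q_j$ are the \emph{Halphen cubics}. Table \ref{sets} gives a set of singlets for each of these twelve curves.

\begin{table}[h]\centering
\begin{tabular}{|c|c||c|c|}
\hline
Singlets & Curve & Singlets & Curve\\ \hline\hline
$1_{00},1_{10},1_{20}$ & $T_\infty$ & $1_{00},1_{02},1_{j1}$ ($j=1,2$) & $E_j$\\
$1_{00},1_{01},1_{02}$ & $T_0$ & $1_{00},1_{10},1_{j2}$ & $P_{j+1}$\\
$1_{00},1_{12},1_{21}$ & $T_1$ & $1_{00},1_{10},1_{j1}$ & $Q_{j+1}$\\
$1_{00},1_{11},1_{22}$ & $T_2$ & & \\ \hline
\end{tabular}
\caption{Curves imposed by eq.(\ref{block}) on a triplet, with indices modulo 3. For an anti-triplet replace $1_{ij}$ by $1_{i(-j)}$.}\label{sets}
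\end{table}

Two alignment fields, each with its own set of singlets, place $\theta$ on the intersection of two curves. There are three basic cases.

The two triangles $T_\infty$ and $T_0$ give $xyz=0$ and $x^3+y^3+z^3=0$. The solutions are $(0,1,-\omega^k)$ and their cyclic permutations. The direction $(0,1,-1)$ is thus obtained without any other triplet.

The triangle $T_\infty$ and the cubic $E_2$ give, for $x=0$, $z^3=-\omega y^3$. The solutions are
\begin{equation}
(0,1,-\eta)\,,\quad(0,1,-\eta^4)\,,\quad(0,1,-\eta^7)
\label{dirK}
\end{equation}
and their cyclic permutations. With $E_1$ one obtains the complex conjugates. A ninth root of unity appears although the group matrices contain only cube roots.

The triangle $T_0$ and the cubic $P_0$ give a real direction. On the side $x+y+z=0$ of $T_0$, setting $\theta=(1,t,-1-t)$ leads to $P_0=1+3t-t^3$. One root is $t=2\cos20^\circ$, so that
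\begin{equation}
\theta\propto(s_1,s_2,-s_4).
\label{dirH}
\end{equation}
With $Q_0$ one obtains the opposite cyclic order.

In each case the nine solutions form one $\Delta(27)$ orbit, and they exist for all non-zero couplings. Replacing $T_0$ by $T_1$ or $T_2$ gives the remaining directions (Appendix \ref{B2}). None of these 81 directions is an eigenvector of a non-central element, so a search based on residual symmetries would miss them.

Theorem \ref{T2} also rules directions out. Under the requirement of Section \ref{sec:general}, $(0,1,1)$, $(2,-1,-1)$ and the direction $(1,3,1)$ of \cite{BAVK} need a second non-singlet familon, even if non-renormalisable terms are allowed.

\subsection{Coupling the familons to the leptons \label{sec:masses}}

The lepton doublets $L$ form a triplet, with $e^c\sim1_{00}$, $\mu^c\sim1_{02}$ and $\tau^c\sim1_{01}$. An anti-triplet familon $\langle\bar\phi_\ell\rangle\propto(1,0,0)$ gives diagonal charged leptons through
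\begin{equation}
S_C=H_d\left([L\bar\phi_\ell]_{00}\,e^c+[L\bar\phi_\ell]_{01}\,\mu^c+[L\bar\phi_\ell]_{02}\,\tau^c\right),
\label{SC}
\end{equation}
where coefficients and powers of the cutoff $M$ are implicit. Neutrino masses come from a seesaw with two right-handed neutrinos \cite{King,FGY}, taken as trivial singlets:
\begin{equation}
S_\nu=H_u\left([L\bar\phi_a]_{00}\,\nu^c_a+[L\bar\phi_b]_{00}\,\nu^c_b\right)
+\xi_{aa}\nu^c_a\nu^c_a+\xi_{ab}\nu^c_a\nu^c_b+\xi_{bb}\nu^c_b\nu^c_b .
\label{Snu}
\end{equation}
The $\xi$ are trivial singlet familons. If $a$ and $b$ are the directions of $\bar\phi_a$ and $\bar\phi_b$, the light neutrino mass matrix is
\begin{equation}
M_\nu=m_{aa}\,aa^T+m_{bb}\,bb^T+m_{ab}\,(ab^T+ba^T).
\label{Mnu}
\end{equation}
This is the general symmetric matrix with $M_\nu(a\times b)=0$. For normal ordering, $m_1=0$ and the first column of $U$ is proportional to $a\times b$. The three-coefficient $SU(3)$ framework of \cite{IdMV} has this form with $a=(0,-1,1)$ and $b=(1,1,1)$, which gives TM1.

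Theorem \ref{T2} makes the possible columns a finite list when $\bar\phi_a$ and $\bar\phi_b$ are aligned separately. The list is worked out in Appendix \ref{B3}. Exactly three values of $|U_{e1}|^2$ fall in the $3\sigma$ range $0.664$--$0.697$ of \cite{NuFIT}, and they are shown in Table \ref{columns}.\footnote{All fit values are for normal ordering in the ATM-IC23 variant of \cite{NuFIT}. The solar angle follows from $|U_{e1}|^2=\cos^2\theta_{12}\cos^2\theta_{13}$ with $\sin^2\theta_{13}=0.0224$.}

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$a$ & $b$ & $|U_{\alpha1}|^2$ & $\sin^2\theta_{12}$ & Deviation\\ \hline\hline
$(0,1,-1)$ & $(1,1,1)$ & $(0.667,\,0.167,\,0.167)$ & $0.318$ & $+2.6\sigma$\\
$(0,1,-\eta^4)$ & $(s_2,-s_4,s_1)$ & $(0.675,\,0.162,\,0.162)$ & $0.309$ & $+1.0\sigma$\\
$(s_1,s_2,-s_4)$ & $(s_2,\omega s_1,-s_4)$ & $(0.694,\,0.084,\,0.222)$ & $0.290$ & $-2.5\sigma$\\ \hline
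\end{tabular}
\caption{The allowed values of $|U_{e1}|^2$, each with a representative pair of directions.}\label{columns}
\end{table}

The second row is the best, and both of its directions are new alignments. For it
\begin{equation}
a\times b=(s_1-\eta^4s_4,\,-\eta^4s_2,\,-s_2).
\end{equation}
Using $2s_1\cos20^\circ=s_2$ and $s_1^2+s_2^2+s_4^2=3/2$, the first entry has squared modulus $3/2+s_1s_2$. Therefore
\begin{equation}
\cos^2\theta_{12}\cos^2\theta_{13}=\frac{3+2s_1s_2}{3+2s_1s_2+4s_2^2}=0.6755\,,\qquad \sin^2\theta_{12}=0.3091 .
\label{sol}
\end{equation}
The equality $|U_{\mu1}|=|U_{\tau1}|$ fixes the Dirac phase through
\begin{equation}
\cos\delta=-\frac{\sin^2\theta_{12}-\cos^2\theta_{12}\sin^2\theta_{13}}{\sin2\theta_{12}\,\sin\theta_{13}}\cot2\theta_{23}=-2.12\cot2\theta_{23}.
\label{delta}
\end{equation}
The three complex coefficients in eq.(\ref{Mnu}) accommodate $m_2$, $m_3$, $\theta_{13}$, $\theta_{23}$ and the Majorana phase, exactly as in the TM1 case.

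At the best fit $\sin^2\theta_{23}=0.48$, eq.(\ref{delta}) gives $\delta\simeq265^\circ$ or $95^\circ$. The first value is inside the $3\sigma$ range but away from the best fit $207^\circ$. TM1 gives nearly the same phase, so the gain is in $\theta_{12}$. Since the pair was selected from the list using the measured $\theta_{12}$, the tests of the framework are eq.(\ref{sol}) at higher precision, eq.(\ref{delta}) and $m_1=0$.

\subsection{Protecting the framework to all orders \label{AS}}

Table \ref{fields} lists a field content that realises the second row of Table \ref{columns}. The alignment superpotential consists of five renormalisable terms of the form in eq.(\ref{block}),
\begin{equation}
S_V=\sum_{r=1}^5\sum_{ij}a^{(r)}_{ij}\,[\varphi^{(r)}\bar\phi^{(r)}]_{(-i)(-j)}\,\sigma^{(r)}_{ij}\,,
\label{SV}
\end{equation}
with $\bar\phi^{(1)}=\bar\phi_\ell$, $\bar\phi^{(2)}=\bar\phi^{(3)}=\bar\phi_a$ and $\bar\phi^{(4)}=\bar\phi^{(5)}=\bar\phi_b$. The first makes $\bar\phi_\ell$ an eigenvector of $d$. By Table \ref{sets}, the next two put $\bar\phi_a$ on $T_\infty$ and $E_2$, and the last two put $\bar\phi_b$ on $T_0$ and $P_0$. The required directions are among the solutions, by eqs.(\ref{dirK},\ref{dirH}).

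\begin{table}[h]\centering
\begin{tabular}{|c||c||c||c|}
\hline
Field & $\Delta(27)$ & $R$ & $U(1)$\\ \hline\hline
$L$ & $\mathbf 3$ & 1 & 0\\
$e^c,\ \mu^c,\ \tau^c$ & $1_{00},\ 1_{02},\ 1_{01}$ & 1 & $-q_\ell$\\
$\nu^c_a,\ \nu^c_b$ & $1_{00}$ & 1 & $-q_a,\ -q_b$\\
$H_u,\ H_d$ & $1_{00}$ & 0 & 0\\ \hline
$\bar\phi_\ell,\ \bar\phi_a,\ \bar\phi_b$ & $\bar{\mathbf 3}$ & 0 & $q_\ell,\ q_a,\ q_b$\\
$\xi_{aa},\ \xi_{ab},\ \xi_{bb}$ & $1_{00}$ & 0 & $2q_a,\ q_a+q_b,\ 2q_b$\\
$\sigma^{(1)}$ & $1_{00},\ 1_{10}$ & 0 & $q_1$\\
$\sigma^{(2)}$ & $1_{00},\ 1_{10},\ 1_{20}$ & 0 & $q_2$\\
$\sigma^{(3)}$ & $1_{00},\ 1_{01},\ 1_{22}$ & 0 & $q_3$\\
$\sigma^{(4)}$ & $1_{00},\ 1_{01},\ 1_{02}$ & 0 & $q_4$\\
$\sigma^{(5)}$ & $1_{00},\ 1_{10},\ 1_{21}$ & 0 & $q_5$\\ \hline
$\varphi^{(1)}$ & $\mathbf 3$ & 2 & $-q_\ell-q_1$\\
$\varphi^{(2)},\ \varphi^{(3)}$ & $\mathbf 3$ & 2 & $-q_a-q_2,\ -q_a-q_3$\\
$\varphi^{(4)},\ \varphi^{(5)}$ & $\mathbf 3$ & 2 & $-q_b-q_4,\ -q_b-q_5$\\ \hline
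\end{tabular}
\caption{Fields and charges.}\label{fields}
\end{table}

All familons are given positive charge, so that holomorphy forbids further insertions \cite{LNS}. One choice is
\begin{equation}
(q_\ell,q_a,q_b,q_1,q_2,q_3,q_4,q_5)=(70,71,74,79,85,92,102,104).
\end{equation}
The differences between these numbers are all distinct, hence so are the sums of two of them. Any sum of two exceeds every single charge, and any sum of three exceeds every sum of two.

By the $R$-symmetry, each term contains either one alignment field or two lepton superfields. Up to powers of $H_uH_d$, the gauge invariant possibilities are $\varphi^{(r)}$, $LH_d$ times a charged lepton singlet, $LH_u\nu^c$, $\nu^c\nu^c$ and $(LH_u)^2$. In each case the familons must supply a sum of at most two of the $q$, and that sum determines its summands. The resulting products are those in eqs.(\ref{SC},\ref{Snu},\ref{SV}), together with $\nu^c\nu^c\bar\phi\bar\phi$ and $(LH_u)^2$. These last two contain no $\Delta(27)$ invariant. Thus $S_C+S_\nu+S_V$ is the whole superpotential to all orders, and no assumption on messengers is needed. The price is a larger number of singlets than in \cite{IdMV}.

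Some limitations are shared with \cite{IdMV}. The F-terms do not fix the overall magnitudes, and each familon multiplet and each set $\sigma^{(r)}$ is assumed to have a non-zero VEV. The $3\times9\times9$ configurations form 27 degenerate $\Delta(27)$ orbits, one of which is chosen. The charged lepton hierarchy is put in through the coefficients of eq.(\ref{SC}). Corrections from soft terms \cite{Hagedorn}, from the K\"ahler potential \cite{CFRS} and from running are not included.

\section{Conclusion \label{sec:Conclusion}}

For any finite family symmetry, the configurations that F-terms can align independently of the couplings are the isolated points of the rank strata of the covariants. They are finite in number once the non-singlet familons are fixed.

For one triplet of $\Delta(27)$ there are exactly 93 such directions, and non-renormalisable terms add none to those given by renormalisable terms. Beyond the 12 eigenvectors, they comprise the class of $(0,1,-1)$ and 72 directions built from ninth roots of unity.

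With diagonal charged leptons and two right-handed neutrinos, pairs of these directions give three allowed values of the solar angle. One is the TM1 value. Another, $\sin^2\theta_{12}=0.309$, agrees better with the data for the same number of effective parameters, and was realised in a framework whose superpotential is exact to all orders.

\appendix

\section{$\Delta(27)$ and its cubics \label{D27}}

The conventions are those of \cite{IdMV}. On a triplet the generators act as
\begin{equation}
c\,(x,y,z)=(y,z,x)\,,\qquad d\,(x,y,z)=(x,\omega y,\omega^2z).
\end{equation}
Every element has unit determinant and satisfies $g^3=1$. The centre consists of the scalars $\omega^k$, and the quotient by it is $Z_3\times Z_3$. The singlet $1_{ij}$ has character $\chi_{ij}(c)=\omega^i$, $\chi_{ij}(d)=\omega^j$. From $cd=\omega\,dc$,
\begin{equation}
D_{ij}\,g=\chi_{ij}(g)^{-1}g\,D_{ij}\,,\qquad [\theta\bar B]_{(-i)(-j)}=\bar B\cdot D_{ij}\theta ,
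\label{Dg}
\end{equation}
where $\bar B$ is an anti-triplet. Differentiating with respect to $\theta$ instead of $\bar B$ gives $D_{ij}^T\bar B\propto D_{i(-j)}\bar B$, which is the anti-triplet rule in Table \ref{sets}.

The eigenvectors of the four $Z_3$ subgroups of $Z_3\times Z_3$ form four bases, the 12 vertices. Every other direction has an orbit of nine points.

The ten cubics $xyz$, $E_j$, $P_j$, $Q_j$ form a basis of all cubics, and each transforms as a singlet. Two of them, $xyz$ and $E_0$, are invariant. The Halphen cubics carry the eight non-trivial characters, once each.

The determinants needed for Table \ref{sets} follow from
\begin{equation}
\theta\times d\theta=(\omega-1)(\omega yz,\,\omega^2zx,\,xy)\,,\qquad
\theta\times c\theta=(xy-z^2,\,yz-x^2,\,zx-y^2).
\end{equation}
They are
\begin{align}
\det(\theta,d\theta,d^2\theta)&=3(\omega^2-\omega)\,T_\infty\,, &
\det(\theta,c\theta,c^2\theta)&=-T_0\,,\nonumber\\
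\det(\theta,d\theta,d^jc\theta)&=(\omega-1)\,\omega^{2j}P_{j+1}\,, &
\det(\theta,c\theta,d^jc^2\theta)&=-\omega^jE_j\quad(j=1,2)\,,\\
\det(\theta,d\theta,d^jc^2\theta)&=(\omega-1)\,\omega^{2j}Q_{j+1}\,.\nonumber
\end{align}
Direct expansion also gives $\det(\theta,d^jc\theta,d^{2j}c^2\theta)=-\omega^jT_j$. Each triangle is thus proportional to $\det(\theta,D\theta,D^2\theta)$ for a non-central $D$. By the Vandermonde formula it is proportional to the product of the components of $\theta$ in the eigenbasis of $D$.

\section{F-term alignments in $\Delta(27)$ and other finite groups \label{align}}

The following standard results are used \cite{Benson,Shaf}.
\begin{itemize}
\item The polynomial invariants of a finite group form a finitely generated algebra. The covariants with values in a given representation form a finitely generated module over it.
\item For a morphism $Z\to\mathbb C^N$ with $Z$ irreducible, every component of every non-empty fibre has dimension at least $\dim Z-N$. Outside a proper algebraic subset of $\mathbb C^N$, the fibres are empty or have exactly this dimension.
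\item The image of a constructible set under a morphism is constructible.
\item Two plane cubics without a common component meet in at most nine points.
\end{itemize}

\subsection{Any finite group: proof of Theorem \ref{T1} \label{B1}}

\emph{Finiteness.} Choose generators $h_i$ of the invariants, and generators $f_j$ of the covariants for each of the finitely many pairs $(W,\chi)$. All are taken homogeneous in each $\theta^a$.

The covariants of type $(k,\chi)$ are spanned by the products of degree $k$ of one $f_j$ with a monomial in the $h_i$. Hence $V_{W,\tau}(\theta)$ is spanned by a subset of the $f_j(\theta)$, and this subset depends only on which $h_i$ vanish at $\theta$. All the ranks in eq.(\ref{rank}) are therefore determined by the vanishing pattern of finitely many polynomials: the $h_i$ and the minors formed from the $f_j$.

It follows that there are finitely many strata, and that finitely many rank functions distinguish them. Each stratum is then Zariski locally closed and has finitely many isolated points.

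\emph{Necessity.} Suppose $p$ is not isolated in its stratum. Then it lies on an irreducible component $\Sigma$ of the stratum with $\dim\Sigma\geq1$. Take any $S_V$, with couplings $\lambda\in\mathbb C^N$, and any subset $J$ of its singlet familons. Define
\begin{equation}
Y=\{(\theta,\sigma):\ [\theta]\in\Sigma,\ \sigma_j\neq0\text{ exactly for }j\in J\}\,,\qquad Y_0=\{(\theta,\sigma)\in Y:\ [\theta]=p\}.
\end{equation}
Both are irreducible, and $\dim Y_0<\dim Y$.

At a point of $Y$ the F-terms are linear in $\lambda$. Different alignment fields have independent couplings, and each product of multiplets comes with all its contractions. The rank of this linear map is therefore
\begin{equation}
\rho=\sum_X r_{W_X,I_X}([\theta]),
\end{equation}
where $I_X$ is the set of types of those terms of $X$ that contain only singlets from $J$. This rank is constant on $Y$.

The solutions $(\lambda,\theta,\sigma)$ with $(\theta,\sigma)\in Y$ thus form a vector bundle $Z$ over $Y$, irreducible of dimension $N-\rho+\dim Y$. Those over $Y_0$ form a bundle $Z_0$ of dimension $N-\rho+\dim Y_0$. Project both to $\lambda$. Outside a proper algebraic set of couplings, the solutions in $Y_0$ form a set that is empty or has dimension $\dim Y_0-\rho$. On the other hand, every component of the solutions in $Y$ has dimension at least $\dim Y-\rho$, which is larger.

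For such couplings, each solution in $Y_0$ lies on a component not contained in $Y_0$, and is a limit of solutions with $[\theta]\neq p$. There are finitely many $J$, so the exceptional couplings lie in a proper algebraic set. Hence $S_V$ does not align $p$.

\emph{Sufficiency.} Suppose $p$ is isolated in its stratum. Take a finite list of pairs $(W,I)$ whose ranks distinguish the strata. Let $K$ be the closed set of configurations at which each of these ranks is at most its value at $p$. Near $p$ no rank can be smaller than at $p$, so near $p$ the set $K$ coincides with the stratum and consists of $p$ alone.

For each pair in the list put $r=r_{W,I}(p)$. For each sequence $\tau_0,\dots,\tau_r$ of types in $I$, with repetitions allowed, introduce a new alignment field and $r+1$ new singlets, coupled as
\begin{equation}
X\cdot\sum_{l=0}^r\sigma_l\,f_l(\theta).
\label{gadget}
\end{equation}
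Here $f_l$ is the general covariant of type $\tau_l=(k_l,\chi_l)$ and $\sigma_l$ has character $\chi_l$. The F-terms have a solution with the $\sigma_l$ not all zero exactly when the $f_l(\theta)$ are linearly dependent.

On $K$ this holds for all sequences and all couplings. At a given point outside $K$ some rank exceeds its value $r$ at $p$. For some sequence the $f_l(\theta)$ are then independent for all couplings outside a proper algebraic set.

Let $D$ be the dimension of the space of configurations. Take $D+1$ copies of the whole system, each with its own alignment fields, singlets and couplings, and impose them in turn. At each step choose one point on every component of the remaining solutions outside $K$. General couplings of the next copy exclude all these points, so the dimension drops by at least one. After $D+1$ steps only $K$ is left. The couplings for which this happens form a dense constructible set, which contains a dense open set.

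For these couplings take a solution at $p$ in which every set of singlets is non-zero. Nearby solutions have the same property, so their configurations lie in $K$ and equal $p$.

\emph{Auxiliary symmetry.} Give each $\theta^a$ unit charge under its own $U(1)$. For each $X$ choose a degree vector $e$ with $e\geq k_l$ entrywise. Under these $U(1)$ factors give $X$ the charges $-e$ and $\sigma_l$ the charges $e-k_l$. Add one more $U(1)$ for each $X$, under which $X$ has charge $-1$ and its singlets have charge $+1$.

A term containing $X$ must then contain exactly one of its own singlets $\sigma_l$, no other singlet, and $\theta$ with degrees $k_l$. So eq.(\ref{gadget}) is the most general superpotential to all orders.

It remains to reduce the symmetry to one $U(1)$. The charge vector of every familon is non-zero and has non-negative entries. Let $-m_X$ be the charge vector of $X$. Take the combination of the $U(1)$ factors with integer weights $w_i$ between $B$ and $2B$. A familon monomial with charge vector $\mu$ can accompany $X$ only if $w\cdot\mu=w\cdot m_X$, which requires $\sum_i\mu_i\leq2\sum_i(m_X)_i$.

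Only finitely many $\mu$ obey this bound, whatever the value of $B$. For large $B$ one can choose $w$ off all the hyperplanes $w\cdot(\mu-m_X)=0$ with $\mu\neq m_X$. The single $U(1)$ then allows the same terms. This completes the proof.

\subsection{One triplet: proof of Theorem \ref{T2} \label{B2}}

Section \ref{sec:VEVs} aligns the vertices, so let $\theta$ be a triplet that is not along a vertex. The first step is to show that \emph{all the ranks at $\theta$ are determined by which of the twelve cubics of Table \ref{sets} vanish there.} The action of the centre implies that a covariant of degree $k$ is a singlet, triplet or anti-triplet for $k\equiv0,1,2$ modulo 3 respectively.

\emph{Degree $k\geq4$.} No line contains six of the nine points in the orbit of $[\theta]$. Indeed, no line is invariant because the triplet is irreducible. A different image of the line would also contain six points, and the two lines would share at least three.

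Each line through $[\theta]$ therefore contains at most four of the other eight points. List these eight line by line and pair the $i$th with the $(i+4)$th. The four lines joining the pairs miss $[\theta]$. Multiplying their equations by a power of a linear form gives a polynomial $h$ of degree $k$ with $h(\theta)=1$ that vanishes at the other eight points.

For any $v\in W$, the polynomial map
\begin{equation}
f(\psi)=\sum_{g}h(g^{-1}\psi)\,\chi(g)^{-1}W(g)\,v
\end{equation}
obeys eq.(\ref{cov}). At $\psi=\theta$ only the centre contributes, and $f(\theta)=3v$ when $W$ matches the degree. So $V_{W,\tau}(\theta)$ is all of $W$, at every direction that is not a vertex.

\emph{Degree 1.} The nine spaces are the lines spanned by the $D_{ij}\theta$. Any two are distinct because $\theta$ is not a vertex. The ranks are thus determined by the determinants of triples.

By eq.(\ref{Dg}), each determinant is a cubic that transforms as a singlet. If the three labels $ij$ do not sum to zero, its character is non-trivial and it is a multiple of a Halphen cubic. If they sum to zero, they form a line in $Z_3\times Z_3$. The determinant is then proportional to some $\det(\theta,D\theta,D^2\theta)$, a triangle.

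\emph{Degree 2.} The nine spaces are the $D_{ij}\Pi$, where $\Pi$ is spanned by $(x^2,y^2,z^2)$ and $(yz,zx,xy)$. The cross product of these two vectors is
\begin{equation}
\big(x(y^3-z^3),\ y(z^3-x^3),\ z(x^3-y^3)\big),
\end{equation}
which vanishes only at the vertices. So $\Pi$ is a plane.

If two of the nine planes coincided, the normal of $\Pi$ would be a vertex. The normal $(1,0,0)$ requires $x^2=yz=0$. The normal $(1,1,1)$ requires $x^2+y^2+z^2=xy+yz+zx=0$, so that $\theta\propto(1,\omega,\omega^2)$ or $(1,\omega^2,\omega)$. In both cases $\theta$ would be a vertex. The other normals reduce to these two by permuting the entries of $\theta$ or multiplying them by powers of $\omega$. Hence the rank is always 2 for one type and 3 for several.

\emph{Degrees 0 and 3.} Constants do not depend on $\theta$. A cubic type with non-trivial character has rank zero exactly on its Halphen cubic. The invariant cubic type has rank zero exactly when $T_\infty=T_0=0$.

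This establishes the first step. The second step is to find the isolated points.

The Halphen cubics are smooth, hence irreducible. This is clear for $E_1$ and $E_2$. A singular point of $P_0$ would obey $z^2=-2xy$ and its cyclic permutations, which forces $xyz=0$ and then $\theta=0$. The other cubics follow from $P_0$ by rescaling and permuting the coordinates. The twelve sides of the triangles are distinct lines. So no two of the twelve curves share a component.

A direction on none of the curves, or on exactly one, is therefore not isolated in its stratum. By Theorem \ref{T1} it cannot be aligned. Conversely, a direction on two of the curves is aligned by the two corresponding terms of Table \ref{sets}. The intersections are as follows.

\emph{Two triangles.} Any two span the same space as $xyz$ and $E_0$. They meet in the nine directions of the class $(0,1,-1)$.

\emph{Two Halphen cubics.} Let $C$ be a Halphen cubic with character $\chi$. If $gv=\kappa v$ then $\kappa^3=1$, so $C(v)=C(gv)=\chi(g)C(v)$. As $\chi$ is non-trivial on three of the four $Z_3$ subgroups, $C$ passes through the nine corresponding vertices. Two Halphen cubics thus share at least six vertices. A common point that is not a vertex would add an orbit of nine, exceeding the bound of nine intersections. So there is none.

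\emph{A triangle and a Halphen cubic.} On the side $x=0$ of $T_\infty$, the cubics $P_j$ and $Q_j$ reduce to multiples of $y^2z$ and $yz^2$, and give only vertices. The cubics $E_1$ and $E_2$ give $(0,1,-\eta^k)$ with $k$ not divisible by 3. Including the other two sides, there are 18 directions on $T_\infty$, forming two orbits represented by $k=1$ and $k=2$.

The matrices $(\omega^{jl})_{j,l=0,1,2}$ and $\mathrm{diag}(1,1,\omega)$ normalise $\Delta(27)$, so they permute the triangles and the Halphen cubics. The first maps $T_\infty$ to $T_0$. It sends $(0,1,-\eta^k)$ to the vector with entries
\begin{equation}
\omega^j-\eta^k\omega^{2j}\ \propto\ (-1)^j\sin(20^\circ k+60^\circ j)\,,\qquad j=0,1,2.
\end{equation}
For $k=1,2$ this is $(s_1,-s_4,s_2)$ and $(s_2,-s_4,s_1)$. The second matrix permutes $T_0$, $T_1$ and $T_2$ cyclically. These three triangles therefore carry all the permutations of $(s_1,s_2,-s_4)$ with arbitrary powers of $\omega$, that is $6\times9=54$ directions.

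The total is $12+9+18+54=93$. The list is closed under complex conjugation, so it also applies to an anti-triplet. This completes the proof.

\subsection{Pairs of directions \label{B3}}

Let $n=a\times b$, with $a$ and $b$ distinct directions among the 93, and let $\Phi$ be the largest of the $|n_i|^2/|n|^2$. As the measured $|U_{e1}|^2$ exceeds $1/2$, it must equal $\Phi$. The task is to find all cases with $0.664\leq\Phi\leq0.697$. Below, the class of $(0,1,-\eta^k)$ includes all $k$.

If one direction is in the class of $(1,0,0)$, then $n$ has the moduli of two entries of the other direction. This gives $\Phi=0.5$, $0.701$, $0.779$, $0.892$ or $1$. If both are in the class of $(1,1,1)$, then $\Phi\leq1/2$. If both are in the class of $(0,1,-\eta^k)$, then $\Phi=1/3$ or $1$.

If $a=(0,1,-\eta^k)$ and $b$ has no zero entry, then $|n_2|=|n_3|=|b_1|$ and $n_1=b_3+\eta^kb_2$. The window for $\Phi$ corresponds to $3.95\leq|n_1/b_1|^2\leq4.61$. With $m$ an integer, the possible values of $|n_1/b_1|^2$ are:
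\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$b$ & $|n_1/b_1|^2$ & Values\\ \hline\hline
Class of $(1,1,1)$ & $2+2\cos(40^\circ m)$ & $\mathbf 4$, and others $\leq3.54$\\
$|b_1|=s_1$ & $(s_2^2+s_4^2-2s_2s_4\cos(40^\circ m))/s_1^2$ & $1,\ 3.53$, and others $\geq9.9$\\
$|b_1|=s_2$ & $(s_1^2+s_4^2-2s_1s_4\cos(40^\circ m))/s_2^2$ & $1,\ 1.38,\ 2.35,\ 3.45,\ \mathbf{4.16}$\\
$|b_1|=s_4$ & $(s_1^2+s_2^2+2s_1s_2\cos(40^\circ m))/s_4^2$ & all $\leq1$\\ \hline
\end{tabular}
\end{center}
The two values in bold give the first two rows of Table \ref{columns}.

In the remaining cases $a$ and $b$ are real vectors $\hat a$ and $\hat b$ with entries multiplied by powers of $\omega$. For real $u$ and $v$ one has $|u-\omega v|^2=(u-v)^2+3uv$. For distinct $i,j,l$ this gives
\begin{equation}
|n_i|^2=(\hat a\times\hat b)_i^2+3\,\epsilon_i\,\hat a_j\hat b_j\hat a_l\hat b_l ,
\end{equation}
where $\epsilon_i=0$ if entries $j$ and $l$ have the same relative phase between $a$ and $b$, and $\epsilon_i=1$ otherwise. The number of non-zero $\epsilon_i$ is 0, 2 or 3.

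For $\hat a=(1,1,1)$ and $\hat b=(s_1,s_2,-s_4)$, the $|n_i|^2$ are $(2.649,1.760,0.090)$ for $\epsilon_i=0$ and $3/4$ for $\epsilon_i=1$. Hence $\Phi\leq0.639$.

If $\hat a=(s_1,s_2,-s_4)$ and $\hat b$ is a permutation of it, both are orthogonal to $(1,1,1)$. The three $(\hat a\times\hat b)_i^2$ are then equal, and one finds:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Permutation & $|n_i|^2$ for $\epsilon_i=0$ & $|n_i|^2$ for $\epsilon_i=1$ & Values of $\Phi>0.6$\\ \hline\hline
Identity & $0$ & $1.202,\ 0.340,\ 0.145$ & $0.701,\ 0.712,\ 0.779,\ 0.892$\\
Cyclic & $0.563$ & $1.202,\ 0.340,\ 0.145$ & $0.630,\ 0.712$\\
Fixing $s_1$ & $0.310$ & $1.512,\ 0.088,\ 0.088$ & $0.638,\ 0.792,\ 0.896$\\
Fixing $s_2$ & $0.727$ & $1.068,\ 0.310,\ 0.310$ & $0.633$\\
Fixing $s_4$ & $0.088$ & $0.233,\ 0.727,\ 0.727$ & $\mathbf{0.694}$\\ \hline
\end{tabular}
\end{center}
The value in bold gives the last row of Table \ref{columns}, and the enumeration is complete.

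\subsection*{Summary and use for other groups}

Theorem \ref{T1} applies unchanged to $A_4$, $S_4$, $T_7$ and the series $\Delta(3n^2)$ and $\Delta(6n^2)$, with any number of non-singlet familons. In each case the alignable configurations are determined by finitely many generators of the invariants and covariants, and eq.(\ref{gadget}) supplies a superpotential, which need not be renormalisable. The explicit list has been worked out here only for one triplet or anti-triplet of $\Delta(27)$.

\begin{thebibliography}{99}
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, \emph{NuFit 7.0}, arXiv:2612.27390.
\bibitem{BGG} G.~C.~Branco, J.-M.~G\'erard and W.~Grimus, Phys.\ Lett.\ B \textbf{136}, 383 (1984).
\bibitem{VKR06} I.~de Medeiros Varzielas, S.~F.~King and G.~G.~Ross, arXiv:hep-ph/0607045.
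\bibitem{Ma} E.~Ma, arXiv:hep-ph/0607056.
\bibitem{AF} G.~Altarelli and F.~Feruglio, arXiv:hep-ph/0512103.
\bibitem{VKR05} I.~de Medeiros Varzielas, S.~F.~King and G.~G.~Ross, arXiv:hep-ph/0512313.
\bibitem{IdMV} I.~de Medeiros Varzielas, \emph{$\Delta(27)$ family symmetry and neutrino mixing}, arXiv:1507.00338.
\bibitem{BVZ} G.~Barreto, I.~de Medeiros Varzielas and Y.-L.~Zhou, arXiv:2603.04496.
\bibitem{BAVK} F.~Bj\"orkeroth, F.~J.~de Anda, I.~de Medeiros Varzielas and S.~F.~King, arXiv:1512.00850.
\bibitem{VNZ} I.~de Medeiros Varzielas, T.~Neder and Y.-L.~Zhou, arXiv:1711.05716.
\bibitem{Hagedorn} C.~Hagedorn \emph{et al.}, \emph{Flavon vacuum alignment beyond SUSY}, arXiv:2312.07430.
\bibitem{Residual} \emph{Residual symmetries and scalar multiplet vacuum alignment in non-Abelian flavour models}, arXiv:2512.19789.
\bibitem{MZ} A.~Merle and R.~Zwicky, arXiv:1110.4891.
\bibitem{AD} M.~Artebani and I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves}, arXiv:math/0611590.
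\bibitem{DBBA} H.~B.~Dang, K.~Blanchfield, I.~Bengtsson and D.~M.~Appleby, \emph{Linear dependencies in Weyl-Heisenberg orbits}, arXiv:1211.0215.
\bibitem{KNS} S.~F.~King, T.~Neder and A.~J.~Stuart, arXiv:1305.3200.
\bibitem{King} S.~F.~King, arXiv:hep-ph/9912492.
\bibitem{FGY} P.~H.~Frampton, S.~L.~Glashow and T.~Yanagida, arXiv:hep-ph/0208157.
\bibitem{LNS} M.~Leurer, Y.~Nir and N.~Seiberg, arXiv:hep-ph/9310320.
\bibitem{CFRS} M.-C.~Chen, M.~Fallbacher, M.~Ratz and C.~Staudt, arXiv:1208.2947.
\bibitem{Benson} D.~J.~Benson, \emph{Polynomial Invariants of Finite Groups} (Cambridge University Press, 1993).
\bibitem{Shaf} I.~R.~Shafarevich, \emph{Basic Algebraic Geometry 1} (Springer, 2013); R.~Hartshorne, \emph{Algebraic Geometry} (Springer, 1977).
\end{thebibliography}

\end{document}
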